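\documentclass[prl,a4paper,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Discontinuous onset and exact coexistence window of the non-uniform state in an exciton-polariton condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transition between the uniform and non-uniform states of a two-dimensional polariton condensate coupled to an excitonic reservoir. Its first-order character has so far been inferred from simulations. For arbitrary loss and reservoir rates, we derive an explicit criterion for the order of the instability in a periodic box. With typical microcavity parameters the onset is discontinuous in boxes about $15$ to $360\,\mu$m wide, and continuous in larger ones. For weak polariton loss, we prove that a stable self-bound island coexists with the uniform condensate from the instability threshold up to the pump at which the condensate pressure vanishes. This endpoint is sharp, and the island radius diverges there. The two states have different densities and correlation lengths, and both have lifetimes exponentially long in the inverse noise strength.
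\end{abstract}

\maketitle

A first-order transition has two kinds of special points: the limit of stability of a phase, and the point at which two phases balance. In equilibrium both follow from a free energy. A driven system usually has no such function, and the order of its transitions is then judged from simulated jumps and hysteresis.

Nonresonantly pumped exciton-polaritons are an important example. The condensate depletes the reservoir that feeds and repels it, which produces an effective attraction and a modulational instability below a pump $P_{\rm MI}$~\cite{WC,Smirnov,Liew}. The resulting fragmentation has been observed in several microcavities~\cite{exp}. Dagvadorj, Kulczykowski, Szyma\'nska and Matuszewski~\cite{DKSM} simulated this system in two dimensions and concluded that the transition at $P_{\rm MI}$ is of first order. They found jumps of the density and correlation length, a transient separation of phases, and a narrow metastable region. A dependence on initial conditions near $P_{\rm MI}$ had been seen earlier in one-dimensional simulations~\cite{BM}.

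Related analytical results concern other situations. Rigorous work on the model has treated well-posedness and spatially uniform dynamics~\cite{Antonelli}. For a focused pump, a subcritical bifurcation at the condensation threshold~\cite{Utesov} and weakly unstable self-trapped states~\cite{Kozhevin} were found recently. Localized peaks have also been reported under uniform pumping~\cite{peaks}. To our knowledge, neither the discontinuity at $P_{\rm MI}$ nor the coexistence of the two states has been proved, and the extent of the coexistence is unknown.

Here, we address both questions in the model of Ref.~\cite{DKSM}. We first obtain the condition for a discontinuous onset, with no assumption on the rates. It holds for the parameters of Ref.~\cite{DKSM}, but only below a critical box size. We then prove coexistence for weak loss. It extends from $P_{\rm MI}$ to a second pump $P_c$, for which we give a closed equation. When $P_{\rm MI}=\frac43P_{\rm th}$, with $P_{\rm th}$ the condensation threshold, this equation gives $P_c\approx2.15P_{\rm th}$.

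\paragraph*{Model and uniform state.}
Let $m$ be the polariton mass, $g$ and $g_R$ the polariton-polariton and polariton-reservoir interactions, $\gamma$ and $\gamma_R$ the two decay rates, and $R$ the scattering rate. We measure the condensate density in units of $\gamma_R/R$, the reservoir density in $\gamma/R$, energy in $E_0=g\gamma_R/R$, time in $\hbar/E_0$ and length in $\hbar/\sqrt{mE_0}$. With $\rho=|\psi|^2$, the truncated Wigner equations~\cite{WS,DKSM} become
\begin{align}
i\,d\psi&=\Big[-\tfrac12\Delta+\rho+an+\tfrac{i\epsilon}{2}(n-1)\Big]\psi\,dt+h^{-1}\sqrt{\eta\epsilon(n+1)}\,dW,\nonumber\\
\tau\dot n&=p-(1+\rho)n,\label{model}
\end{align}
where $n>0$, $P_{\rm th}=\gamma\gamma_R/R$ and
\[
p=\frac{P}{P_{\rm th}}>1,\qquad a=\frac{g_R\gamma}{g\gamma_R}>1,\qquad \epsilon=\frac{\hbar\gamma}{E_0},\qquad \tau=\frac{E_0}{\hbar\gamma_R}.
\]
The Wigner subtraction from $|\psi|^2$ has been absorbed into a shift of $\gamma_R$ and a rotation of the phase.

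These equations require a cutoff. We use a periodic square box of side $L$ and a grid of spacing $h$, with the nearest-neighbour Laplacian and $\int=h^2\sum$. Each site has an independent complex Wiener process $W$. The noise strength $\eta$ is zero unless stated otherwise. Below, $c$ and $C$ denote positive constants whose values may change.

The uniform state has $n=1$ and $\rho=\rho_0=p-1$. The growth rates $\lambda$ of a perturbation with kinetic energy $\omega$ satisfy
\[
(\tau\lambda+p)\big[\lambda^2+\omega(\omega+2\rho_0)\big]+\rho_0(\epsilon\lambda-2a\omega)=0 .
\]
Writing this as $\sum_j c_j\lambda^j=0$, we have $c_1c_2-c_0c_3=\rho_0(p\epsilon+2a\omega\tau)>0$. By the Routh--Hurwitz criterion, a mode with $\omega>0$ is damped exactly when $c_0>0$, that is, when
\begin{equation}
\omega>2(1-1/p)(a-p).\label{lin}
\end{equation}
At $\omega=0$ only the global phase is neutral. Hence the uniform state is asymptotically stable, up to its phase, for $p>a$. This is the known threshold $P_{\rm MI}=aP_{\rm th}$~\cite{Smirnov}.

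An exact sum rule fixes the sign of any change in density. We have $\frac{d}{dt}\int(\rho+\epsilon\tau n)=\epsilon\int(p-n-\rho)$, so trajectories are bounded and $n$ stays away from zero. Also $\tau\,d\ln n/dt=p/n-1-\rho$. Averaging over space and long times gives $\bar\rho+\bar n=p$ and $p\,\overline{1/n}=1+\bar\rho$, and therefore
\begin{equation}
\rho_0-\bar\rho=\frac{p}{p-1}\,\overline{(n-1)^2/n}.\label{sum}
\end{equation}
Any persistent modulation of the reservoir lowers the mean density.

\paragraph*{Order of the transition.}
Let $\omega_1\simeq2\pi^2/L^2$ be the lowest nonzero kinetic energy, and suppose $\omega_1<2(\sqrt a-1)^2$. As the pump is lowered, the uniform state loses stability at the larger root $p_L$ of $2(1-1/p)(a-p)=\omega_1$. In the limit $h\to0$ define
\[
z=1-\frac1{p_L},\qquad \alpha=\frac{4az^2}{\omega_1},\qquad \beta=\frac{\epsilon z}{\omega_1},
\]
and
\begin{equation}
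\Lambda=\beta^4-(11\alpha+30z-15)\beta^2-26\alpha^2+(60-6z)\alpha+6-48z.\label{Lambda}
\end{equation}
We assume $\alpha\ge3$. Since $\alpha$ increases without bound with $L$, this excludes only small boxes.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\epsilon,\tau>0$ be arbitrary and the grid sufficiently fine. There is a neighbourhood of the uniform state, independent of $p$, such that the following holds for all $p<p_L$ close to $p_L$.}

\emph{(i) If $\Lambda<0$, the onset is discontinuous: almost every trajectory that starts in the neighbourhood leaves it.}

\emph{(ii) If $\Lambda>0$, the onset is continuous: every such trajectory ends within $O(\sqrt{p_L-p})$ of the uniform state, and $\rho_0-\bar\rho=O(p_L-p)$.}

\medskip\noindent\emph{Proof.} We first expand the stationary states, for which $n=p/(1+\rho)$. In terms of $\psi$ the nonlinearity is on-site. To third order the grid therefore enters only through the Laplacian eigenvalues at wave vectors $(1,0)$, $(2,0)$ and $(1,1)$, in units of $2\pi/L$. The coefficients thus converge as $h\to0$, and we compute their limits.

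Rescale the box to side $2\pi$, and put $\psi=\sqrt{\rho_0}\,e^{s+i\beta\vartheta}$ in the rotating frame. Let $1+\kappa=2(1-1/p)(a-p)/\omega_1$, so that $\kappa$ is positive and of order $p_L-p$. To the order needed, the real and imaginary parts of Eq.~(\ref{model}) are
\begin{align}
-\Delta s-(1+\kappa)s-|\nabla s|^2+\beta^2|\nabla\vartheta|^2+(\alpha-1)s^2+\big[2\alpha(1-z)-\tfrac23\big]s^3&={\rm const},\label{re}\\
-\Delta\vartheta-s-2\nabla s\cdot\nabla\vartheta+(2z-1)s^2&=0.\label{im}
\end{align}
At first order, $s_1=\vartheta_1=A\cos x_1+B\cos x_2$. Write $S=A^2\cos2x_1+B^2\cos2x_2$ and $S'=AB\cos x_1\cos x_2$. The second-order solution is
\begin{align*}
s_2&=(z-\tfrac32)(A^2+B^2)+\tfrac16(\beta^2-\alpha)S-2(\alpha-1)S',\\
\vartheta_2&=\big[\tfrac1{24}(\beta^2-\alpha)-\tfrac18(2z+1)\big]S-(\alpha+2z-2)S',
\end{align*}
where the mean of Eq.~(\ref{im}) fixes the constant in $s_2$. At third order, solvability of Eq.~(\ref{re}) requires the $\cos x_1$ component of
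\[
-\kappa s_1-2\nabla s_1\cdot\nabla s_2+2\beta^2\nabla s_1\cdot\nabla\vartheta_2+2(\alpha-1)s_1s_2+\big[2\alpha(1-z)-\tfrac23\big]s_1^3
\]
to vanish. This component is $A(-\kappa+G_1A^2+G_2B^2)$, with
\begin{align*}
12G_1&=\beta^4+(\alpha-9-6z)\beta^2-2\alpha^2+(6z-12)\alpha+30-24z,\\
G_2&=-(\alpha+2z-2)\beta^2-2\alpha^2+(6-z)\alpha-2-2z.
\end{align*}
Thus $12(G_1+G_2)=\Lambda$, and $G_2<0$ for $\alpha\ge3$.

We now pass to the dynamics, with the global phase factored out. By Eq.~(\ref{lin}), all modes are damped at $p_L$ except the four with energy $\omega_1$. The flow reduces to an attracting centre manifold~\cite{CM}, with complex amplitudes $A$ and $B$. The symmetries of the grid forbid quadratic terms, allow only the cubic terms $|A|^2A$ and $|B|^2A$ in $\dot A$, and make the set $A=0$ invariant. The equilibria of the reduced flow are the stationary states computed above, and its linear growth rate has the sign of $\kappa$. After a positive rescaling of time, therefore,
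\begin{equation}
\frac{d\ln|A|}{dt}=\kappa-G_1|A|^2-G_2|B|^2+o(|A|^2+|B|^2),\label{amp}
\end{equation}
and the same holds with $A$ and $B$ exchanged.

If $\Lambda<0$, adding the two equations gives $d\ln|AB|/dt\ge2\kappa>0$ in a fixed neighbourhood. Every orbit on the manifold with $AB\ne0$ then leaves it. A trajectory of the full system that stays must lie on a stable fibre over $AB=0$. These fibres form two $C^1$ submanifolds of positive codimension, which proves (i).

If $\Lambda>0$, then $G_1>|G_2|$. For $Z=|A|^2+|B|^2$, Eq.~(\ref{amp}) gives $\dot Z\le2\kappa Z-cZ^2$, so eventually $Z=O(\kappa)$. Together with Eq.~(\ref{sum}), this proves (ii). $\square$
\medskip

At $\beta=0$ we have $\Lambda<0$, so Eq.~(\ref{Lambda}) has exactly one positive root $\beta_*^2$. Each box thus has one critical loss rate, below which the onset is discontinuous. The root satisfies $\beta_*^2>6\alpha$, and $\beta_*^2=13\alpha+O(1)$ for large $\alpha$. Since $\beta^2/\alpha=\epsilon^2L^2/8\pi^2a$, the order changes, for small $\epsilon$, at $L\simeq2\pi\sqrt{26a}/\epsilon$. In physical units this is
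\begin{equation}
L_*\simeq\frac{2\pi}{\gamma}\sqrt{\frac{26\,g_R\gamma}{mR}}.\label{Lstar}
\end{equation}
Reference~\cite{DKSM} uses $m=5\times10^{-5}m_e$, $1/\gamma=3\,$ps, $1/\gamma_R=2\,$ps, $g_R=2g=0.012\,{\rm meV}\mu{\rm m}^2$ and $R=0.001\,\mu{\rm m}^2{\rm ps}^{-1}$. Then $a=4/3$, $\epsilon\approx0.073$, and the unit of length is $0.71\,\mu$m. The condition $\alpha\ge3$ holds for $L\ge15\,\mu$m, and the onset is discontinuous up to $L_*\approx360\,\mu$m. In larger boxes the first bifurcation is continuous, although a jump may follow it.

\paragraph*{Coexistence of phases.}
Theorem 1 is local and says nothing about strongly non-uniform states. To reach them we use a free energy that is exact at $\epsilon=0$. Define
\begin{gather*}
U(\rho)=\tfrac12\rho^2+ap\,[\ln(1+\rho)-\rho],\qquad N=\int\rho,\qquad K=\tfrac12\int|\nabla\psi|^2,\\
E=K+\int U(\rho),\qquad F=E+ap\int(y-1-\ln y),\qquad y=\frac{n(1+\rho)}{p}.
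\end{gather*}
Up to a constant and a multiple of $N$, the functional $F$ equals $K+\int[\frac12\rho^2+an(1+\rho)-ap\ln n]$. At fixed $n$ this is the Hamiltonian of the condensate, and its derivative with respect to $n$ is $-a\tau\dot n/n$. Hence
\begin{equation}
\dot F=-a\tau\int\frac{\dot n^2}{n}\quad(\epsilon=0),\qquad\qquad \dot N=\epsilon\int(n-1)\rho\quad(\text{any }\epsilon).\label{F}
\end{equation}

The function $U'=\rho-ap\rho/(1+\rho)$ is Lipschitz and strictly convex, and is negative exactly for $0<\rho<ap-1$. So $U/\rho=\int_0^1U'(s\rho)\,ds$ is also strictly convex, with a minimum $\mu_c<0$ at some density $\rho_c$. Its derivative is $\Pi/\rho^2$, where $\Pi=\rho U'-U$ is the pressure, so $\rho_c$ is the only positive zero of $\Pi$. As for quantum droplets~\cite{droplets}, a fluid at this density can border on empty space.

The gain, however, selects the density $\rho_0$, where
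\[
\Pi(\rho_0)=\tfrac12(p-1)^2-a(p\ln p-p+1)=(p-1)^2\Big[\frac12-a\int_0^1\frac{(1-s)\,ds}{1+s(p-1)}\Big].
\]
The last bracket has a positive derivative in $p$, is negative at $p=a$, and tends to $\frac12$. It therefore has one simple zero $p_c=P_c/P_{\rm th}>a$, given by
\begin{equation}
(p_c-1)^2=2a\,(p_c\ln p_c-p_c+1).\label{pc}
\end{equation}
Consequently, if $n_c=p/(1+\rho_c)$, then $n_c-1$ has the sign of $p-p_c$ and a simple zero at $p_c$.

We show below that in the plane $E$ has a unique positive radial minimizer $Q_N$ for each $N$ above a threshold $N_T$. We call it an island. By the \emph{weak-loss regime} we mean that $a$ and $\tau$ are fixed, $L$ is sufficiently large, $h$ is sufficiently small, and $0<\epsilon<\epsilon_0(L,h)$.

\medskip\noindent\textbf{Theorem 2.} \emph{The following holds in the weak-loss regime, uniformly for $p$ in compact subsets of the stated ranges.}

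\emph{(i) For $1<p<p_c$, Eq.~(\ref{model}) has an attractor on which $\psi$ is within any prescribed $H^1$ distance of an island, up to translation and phase. On it $N_1<N<N_2$, with bounds independent of $L$, $h$ and $\epsilon$. As $p\to p_c$, both bounds can be taken of order $(p_c-p)^{-2}$.}

\emph{(ii) For $a<p<p_c$, this attractor coexists with the stable uniform state. With noise, the system remains near either state for a time $e^{c/\eta}$, with probability tending to one as $\eta\to0$.}

\emph{(iii) For $p\ge p_c$, no island is maintained. Given any $N_T<N_1<N_2$, a trajectory that starts with $N\in[N_1,N_2]$ and with $F$ close to its minimum at that $N$ grows until $N=N_2$.}
\medskip

The mean density is $p-1$ in the uniform state and at most $N_2/L^2$ in the island state. The correlation function $N^{-1}\int\psi^*(\mathbf u+\mathbf r)\psi(\mathbf u)\,d\mathbf u$ equals one in the former. In the latter it is close to the autocorrelation of $Q_N$, so the correlation length is bounded independently of $L$. The proof of Theorem 2 occupies the next two sections.

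\paragraph*{Self-bound islands.}
In this section we work in the continuum plane. Let $\mathcal E(N)$ be the infimum of $E$ at fixed $N$.

\medskip\noindent\textbf{Lemma 1.} \emph{There is $0<N_T<\infty$ such that $\mathcal E=0$ for $N\le N_T$ and $\mathcal E<0$ for $N>N_T$. For $N>N_T$, minimizing sequences converge in $H^1$, up to translations and phases, to a radial function $Q_N$. Up to translation, it is the only positive $H^1$ solution of}
\begin{equation}
-\tfrac12\Delta u+U'(u^2)u=\mu u\label{gs}
\end{equation}
\emph{with $\int u^2=N$ and any $\mu<0$.}

\medskip\noindent\emph{Proof.} Spreading out a trial function gives $\mathcal E\le0$. Since $U\ge-C\rho^2$, the Gagliardo--Nirenberg inequality gives $\mathcal E=0$ for small $N$. A disc of density $\rho_c$ with an edge of unit width gives, for large $N$,
\begin{equation}
\mu_cN\le\mathcal E(N)\le\mu_cN+C\sqrt N.\label{disc}
\end{equation}
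A dilation multiplies $N$ and $\int U$ by the same factor and leaves $K$ fixed. Hence $\mathcal E$ is continuous, and $\mathcal E(bN)<b\,\mathcal E(N)$ for $b>1$ whenever $\mathcal E(N)<0$. Thus $\mathcal E$ is strictly subadditive above $N_T$, and minimizing sequences are compact up to translations by concentration-compactness~\cite{Lions}.

A minimizer is a constant phase times a positive solution of Eq.~(\ref{gs}). Testing the equation with $u$ and with $\mathbf r\cdot\nabla u$ gives
\begin{equation}
\mu N=\int U,\qquad K=-\int\Pi,\label{poho}
\end{equation}
so $\mu N=\mathcal E-K<0$. Every positive $H^1$ solution with $\mu<0$ is radial about some point and strictly decreasing~\cite{GNN}. It decays exponentially, and $v=-u'/u$ is bounded.

It remains to prove uniqueness. Uniqueness of minimizers at fixed $N$ is known for the planar cubic-quintic equation~\cite{CQ}. For our nonlinearity we use the height function that Delgadino, Yan and Yao employed for aggregation-diffusion equations~\cite{DYY}. Define $\ell(q)$ for $0<q<N$ by $\int\min(\rho,\ell)=q$. If $r$ is the radius at which $\rho=\ell$, then
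\[
dq=-2\pi r^2v\rho\,dr,\qquad \ell_q=\frac1{\pi r^2},\qquad \ell_{qq}=\frac1{\pi^2r^5v\rho}.
\]
Changing variables gives
\[
E=\int_0^N\big[f+U'(\ell)\big]dq,\qquad f=\frac\pi2\,\frac{\ell_q^3}{\ell\,\ell_{qq}}=\frac v{2r}.
\]
The radial equation reads $(rv)'=rv^2-2r(U'-\mu)$. Using it, we find
\[
\mathcal C:=\frac f{\ell_{qq}}=\frac{\pi^2}2r^4v^2\rho,\qquad
\mathcal B:=\frac{3f}{\ell_q}+\mathcal C_q=\pi rv+\pi r^2(U'-\mu),\qquad
\mathcal B_q=U''-\frac f\ell .
\]

Let a second solution with the same $N$ be marked by tildes, and put $\zeta=\tilde\ell-\ell$. The inequality of arithmetic and geometric means gives $\tilde f/f+\tilde\ell/\ell+\tilde\ell_{qq}/\ell_{qq}\ge3\tilde\ell_q/\ell_q$. Combining this with the convexity of $U'$, we obtain
\[
\tilde f+U'(\tilde\ell)-f-U'(\ell)\ \ge\ \Big(U''-\frac f\ell\Big)\zeta+\frac{3f}{\ell_q}\zeta_q-\mathcal C\zeta_{qq}=(\mathcal B\zeta-\mathcal C\zeta_q)_q ,
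\]
with strict inequality wherever $\zeta\ne0$.

Both boundary terms vanish. As $q\to N$, we have $N-q\asymp r^4\asymp\tilde r^4$, because a nonconstant solution has $u''(0)\ne0$. There $\mathcal B=O(r^2)$, $\mathcal C=O(r^6)$ and $\zeta_q=O(r^{-2})$. As $q\to0$, we have $r=O(|\ln q|)$, $\mathcal B=O(r^2)$, $\mathcal C=O(r^2q)$, $\zeta=O(q)$ and $\zeta_q\to0$. Thus $\tilde E>E$ unless $\zeta\equiv0$. Exchanging the two solutions shows that $\zeta\equiv0$. $\square$
\medskip

By compactness and uniqueness, $Q_N$ and its multiplier $\mu_N$ depend continuously on $N$ and $p$. Weak loss selects among these profiles by balancing gain, as in the perturbative treatment of trapped condensates~\cite{HIM}. The net gain of an island is
\[
\Gamma(N)=\int\Big(\frac p{1+\rho}-1\Big)\rho,\qquad\rho=Q_N^2 .
\]

\medskip\noindent\textbf{Lemma 2.} \emph{We have $\Gamma(N)>0$ for $N$ close to $N_T$, and $\Gamma(N)>(n_c-1)N$ for all $N>N_T$. For large $N$, locally uniformly in $p$,}
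\begin{equation}
c\sqrt N\le\Gamma(N)-(n_c-1)N\le C\sqrt N.\label{gain}
\end{equation}

\noindent\emph{Proof.} At the maximum of $Q_N$ we have $U'\le\mu_N<0$. So $\rho<ap$, the multiplier is bounded, and Eq.~(\ref{gs}) bounds $|\nabla Q_N|$ uniformly. By Eq.~(\ref{poho}), $-\mathcal E=\int(\rho U'-2U)$. The integrand is positive and increasing in $\rho$, because its value and slope vanish at zero and its second derivative is $\rho U'''>0$. As $N\to N_T$ we have $\mathcal E\to0$, which forces $\max\rho\to0$. Then $\rho<p-1$ everywhere, and $\Gamma>0$.

Next, $\Gamma-(n_c-1)N=n_cD$, where $D=\int\rho(\rho_c-\rho)/(1+\rho)$. The function
\[
\phi(\rho)=\frac{(1+\rho)\Pi}{\rho}=\frac{\rho(1+\rho)}2+ap\Big[1-\int_0^1\frac{1+\rho}{1+s\rho}\,ds\Big]
\]
is convex, with $\phi(\rho_c)=0$ and $\phi'(\rho_c)>0$. For $0\le\rho\le ap$, therefore,
\[
0\le\phi(\rho)-\phi'(\rho_c)(\rho-\rho_c)\le C(\rho-\rho_c)^2\le C'(U/\rho-\mu_c).
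\]
Multiply by $\rho/(1+\rho)$, integrate, and use $\int\Pi=-K$. This gives
\[
K\le\phi'(\rho_c)D\le C(\mathcal E-\mu_cN).
\]
Thus $D>0$, and Eq.~(\ref{disc}) gives the upper bound in Eq.~(\ref{gain}).

Equation~(\ref{disc}) also shows that the region $\rho<\rho_c/2$ holds only $O(\sqrt N)$ particles. The annulus $\rho_c/4<\rho<\rho_c/2$ then has inner radius at least $c\sqrt N$ and area $O(\sqrt N)$, so its width is bounded. By the Cauchy--Schwarz inequality it contributes at least $c\sqrt N$ to $K$. This gives the lower bound. $\square$
\medskip

In Eq.~(\ref{gain}), the edge of a large island is a net source of particles, while its bulk is a sink exactly when $p<p_c$. For such $p$ we can choose $N_T<N_1<N_2$ with
\begin{equation}
\Gamma(N_1)>0>\Gamma(N_2).\label{signs}
\end{equation}
Near $p_c$, both can be taken of order $(1-n_c)^{-2}\asymp(p_c-p)^{-2}$. For $p\ge p_c$, we have $\Gamma>0$ for every island.

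\paragraph*{Stability of the islands.}
We return to the grid and measure the free energy by its excess $X=F-\mathcal E(N)$. The reservoir damps the motion only when $\dot n\neq0$. The main step is to show that undamped orbits are absent from a whole range of $X$ above the island.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $I\subset(N_T,\infty)$ be a compact interval and let $\sigma>0$ be small. There is $\delta>0$ such that, for large $L$, small $h$ and all $N\in I$:}

\emph{(a) some states have $X<\delta/2$;}

\emph{(b) every state with $X\le2\delta$ is within $\sigma$ of $Q_N$ in $H^1$, up to translation and phase, and satisfies $|\int(n-1)\rho-\Gamma(N)|<\sigma$;}

\emph{(c) at $\epsilon=0$, no orbit with $\dot n\equiv0$ has $\delta/2\le X\le2\delta$.}

\medskip\noindent\emph{Proof.} For (a), sample $Q_N$ on the grid, normalize it, and set $y=1$. Below, $o(1)$ refers to the limit $L\to\infty$, $h\to0$.

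We first transfer grid functions to the plane. Since $F\ge K+\mu_cN$, the states in question have bounded $K+N$. Interpolate linearly on the two triangles of each cell, which preserves $K$ exactly. The interpolant and the step function differ by $O(h)$ in $L^2$ and are bounded in $L^6$. Some horizontal and some vertical strip of unit width carry only $O(1/L)$ of $K+N$. Cut the function off smoothly inside these strips and unfold the box.

The result $J\psi\in H^1(\mathbb R^2)$ has the same $N$, $K$, $\int U$ and $\int\rho/(1+\rho)$ as $\psi$, up to $o(1)$. The same strips can serve for two functions, and their scalar products and matrix elements are then preserved up to $o(1)$. A solution of the grid version of Eq.~(\ref{gs}) is mapped to a solution of the continuum equation, up to an error that tends to zero as a distribution.

Suppose $X\le2\delta$. Both $E[J\psi]-\mathcal E(N)$ and $ap\int(y-1-\ln y)$ are then at most $2\delta+o(1)$. For small $\delta$, Lemma 1 makes $J\psi$ as close to $Q_N$ as we wish. Moreover,
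\[
\int(n-1)\rho=\int\Big(\frac p{1+\rho}-1\Big)\rho+p\int(y-1)\frac{\rho}{1+\rho}.
\]
For every $\theta>0$ we have $|y-1|\le\theta+C_\theta(y-1-\ln y)$. The last term is thus bounded by $p\theta N+C'_\theta\delta+o(1)$. Choosing first $\theta$ and then $\delta$ proves (b).

For (c), suppose such orbits exist along a sequence $L\to\infty$, $h\to0$, with $N$ convergent. On each orbit $y=1$ and $\rho$ is independent of time. Up to a phase rotation, $\psi$ evolves under the fixed operator $H=-\frac12\Delta+U'(\rho)$. At each site it is a finite sum of exponentials with constant modulus. Such a sum contains only one frequency, since the beat between its extreme frequencies cannot cancel. The lowest eigenvector $\chi$ of $H$ is simple and strictly positive. If $\langle\chi,\psi\rangle\ne0$, its frequency is present at every site, and $\psi$ is proportional to $\chi$.

To check this overlap, normalize $\chi$ to the same $N$. Then $\langle\chi,H\chi\rangle\le\langle\psi,H\psi\rangle$, which bounds the kinetic energy of $\chi$. Transfer both functions to the plane, and let $H_Q=-\frac12\Delta+U'(Q_N^2)$. By (b) and the Lipschitz bound on $U'$,
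\[
\langle\psi,H\psi\rangle=\mu_NN+O(\sigma)+o(1),\qquad
\langle J\chi,(H_Q-\mu_N)J\chi\rangle\le C\sigma+o(1).
\]
The operator $H_Q$ has essential spectrum $[0,\infty)$ and the positive eigenfunction $Q_N$. So $\mu_N<0$ is its simple lowest eigenvalue, with a gap that is uniform on $I$. It follows that $J\chi$ is $O(\sqrt\sigma)$ close in $L^2$ to a phase times $Q_N$, and the overlap is nonzero.

Thus $\psi$ can be taken positive, and it solves the grid equation with an eigenvalue $\mu\le-c$. Along a subsequence, and after translations, $\mu$ converges and $J\psi$ converges weakly to a positive solution $u$ of Eq.~(\ref{gs}). The remainder $w=J\psi-u$ has $H^1$ norm $O(\sigma)$. Test the equations for $\psi$ and $u$ against these functions and subtract. The Brezis--Lieb lemma~\cite{BL} gives
\[
\tfrac12\|\nabla w\|_2^2+|\mu|\,\|w\|_2^2=-\int U'(w^2)w^2+o(1)\le C\|w\|_{H^1}^4+o(1).
\]
For small $\sigma$ this forces $w\to0$. So $u$ has the limiting particle number $N$, and it is a translate of $Q_N$ by Lemma 1. Hence $X\to0$, contradicting $X\ge\delta/2$. $\square$

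\medskip\noindent\emph{Proof of Theorem 2.} Let $p<p_c$ and choose $N_1,N_2$ as in Eq.~(\ref{signs}). Apply Lemma 3 on a slightly larger interval, with $\sigma<\min\{\Gamma(N_1),-\Gamma(N_2)\}$. The set
\[
\mathcal T=\{N_1\le N\le N_2,\ X\le\delta\}
\]
is compact and has nonempty interior.

At $\epsilon=0$, Eq.~(\ref{F}) and LaSalle's invariance principle show that every orbit in $\mathcal T$ approaches orbits with $\dot n\equiv0$. By Lemma 3(c), it eventually has $X<\delta/2$. Since $X$ is nonincreasing and $\mathcal T$ is compact, one time $T$ suffices for all these orbits.

For small $\epsilon>0$, continuous dependence gives $X<2\delta$ during $[0,2T]$ and $X<\delta$ during $[T,2T]$. By Lemma 3(b) and Eq.~(\ref{F}), $\dot N>0$ at $N_1$ and $\dot N<0$ at $N_2$. The flow therefore maps $\mathcal T$ into its interior for $t\in[T,2T]$, and hence for all $t\ge T$. The limit set of $\mathcal T$ is the attractor in (i).

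For $p>a$, the uniform state also has a compact neighbourhood that the flow maps into its interior after a fixed time. Over a fixed time, a noisy path departs from the deterministic one by a given distance with probability at most $Ce^{-2c/\eta}$. This follows from Gronwall's lemma and the exponential martingale inequality~\cite{FW}. The Markov property, applied to $e^{c/\eta}$ successive intervals, proves (ii).

For $p\ge p_c$, Lemma 2 allows us to choose $\sigma$ with $\Gamma\ge2\sigma$ on $[N_1,N_2]$. The same argument keeps $X<2\delta$ as long as $N\le N_2$. Meanwhile $\dot N\ge\epsilon\sigma$, which proves (iii).

Finally, the proof of Lemma 3 is unchanged if $p$ converges along the sequences, and the sign conditions on $\Gamma$ are open in $p$. A finite covering gives the stated uniformity. $\square$

\paragraph*{Summary and Outlook.}
We have proved a discontinuous onset, coexistence and metastability in the polariton-reservoir model, and have determined where each occurs. Equation~(\ref{Lambda}) gives the order of the instability for arbitrary rates. For weak loss, $P_{\rm MI}$ is only the lower end of the coexistence window. The upper end is the zero-pressure point, Eq.~(\ref{pc}), where the island radius diverges as $(P_c-P)^{-1}$. Simulations started from the uniform state, as in Ref.~\cite{DKSM}, probe the lower end. The upper end should be sought by raising the pump from a non-uniform state.

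The results have definite limits. Theorem 1 does not identify the state reached after the jump. Theorem 2 takes the loss to zero last, which means $\gamma/\gamma_R=\epsilon\tau\ll1$ and $g_R\gg g$. We have not estimated $\epsilon_0$, so we do not claim that the window reaches $2.15P_{\rm th}$ at the loss rate of Ref.~\cite{DKSM}. We expect $\epsilon_0$ to shrink with $h$ unless momentum-dependent damping is added, because very short waves feel the mean gain $\bar n-1$, which Eq.~(\ref{sum}) shows to be positive in a non-uniform state. The many-island phase in an infinite system at fixed loss remains open, as does the pump at which the two states have equal stationary weight.

\end{document}
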